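\documentclass[oneside,reqno,11pt]{amsart}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\bJ}{\overline{J}}
\newcommand{\lL}{\mathbb{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\ks}{\mathsf{ks}}
\newcommand{\mf}{\mathrm{mf}(W)}
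\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathbf{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}

\begin{document}

\title[Closed-String Mirror Symmetry on Arbitrary Surfaces]{Closed-String Mirror Symmetry for Dimer Models on Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every zigzag consistent dimer model on a closed oriented surface, we prove that the Kodaira--Spencer map from the symplectic cohomology of the mirror curve to the compactly supported Hochschild cohomology of the noncommutative Landau--Ginzburg model is an isomorphism of Batalin--Vilkovisky algebras. It was known to be a ring isomorphism for dimers on a torus. The proof rests on a cellular resolution of the diagonal, which also shows that the mirror functor is a Morita equivalence. Consistency is the exact hypothesis: once the torsion of the potential is removed, the Kodaira--Spencer map of an inconsistent dimer is never injective. A completed version of the isomorphism holds for all dimers.
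\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dimer model is a quiver $\Q$ drawn on a closed oriented surface $\Sigma$ so that every face is bounded by an oriented cycle. It determines a mirror pair. The $B$-model is the noncommutative Landau--Ginzburg model $(J,W)$, where $J$ is the Jacobi algebra of $\Q$ and $W$ is the central element given by the face cycles. The $A$-model is a punctured Riemann surface $X$, obtained by regluing the faces with the negative ones flipped and then deleting the vertices.

Suppose that $\Q$ is zigzag consistent. When $\Q$ has a perfect matching, Bocklandt \cite{Bock16} embedded the wrapped Fukaya category $\cW$ of $X$ into the category $\mf$ of matrix factorizations of $W$. Cho, Hong and Lau \cite{CHL21} recovered $(J,W)$ from a weak bounding cochain $b$ on the zigzag Lagrangian $\lL\subset X$, and constructed such an embedding $\cF:\cW\to\mf$ by Floer theory. Neither result restricts the genus of $\Sigma$.

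On the closed-string side, one compares $SH^*(X)$ with the compactly supported Hochschild cohomology $HH_c^*(J,W)$. Adapting \cite{FOOO16}, Cho, Hong, Jin and Lee defined a Kodaira--Spencer map $\KS$ from $SH^*(X)$ to the cyclic part of the Floer cohomology of $(\lL,b)$. We write $HF^*_{cyc}(J)$ for its target, recording the coefficients.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{CHJL}}]\label{thm:old}
If $\Q$ is a zigzag consistent dimer on a torus, then $HF^*_{cyc}(J)\cong HH^*_c(J,W)$ additively, and $\KS:SH^*(X)\to HF^*_{cyc}(J)$ is a ring isomorphism.
\end{thm}

The proof matches generators with those found by Wong \cite{Wong21}, using the matching polygon and the three-dimensional center of $J$. These tools are special to the torus. In higher genus $J$ is not noetherian and $\Q$ may have no perfect matching. Bocklandt left open whether the image of $\cW$ then generates $\mf$ \cite[\S1]{Bock16}. Our first result shows that it does, up to direct summands.

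\begin{thm}\label{thm:open}
Let $\Q$ be a zigzag consistent dimer on a closed oriented surface of any genus. Then $\cF:\cW\to\mf$ is a Morita equivalence, and there are canonical ring isomorphisms
\[
HF^*_{cyc}(J)\;\cong\;HH^*_c(J,W)\;\cong\;HH^*(\mf).
\]
\end{thm}

In particular, the Floer product in Theorem~\ref{thm:old} is the intrinsic cup product. The Calabi--Yau structure of $J$ and the Connes operator make $HH^*_c(J,W)$ a Batalin--Vilkovisky (BV) algebra, while rotation of loops does the same for $SH^*(X)$. The main theorem identifies the two.

\begin{thm}\label{thm:main}
Let $\Q$ be a zigzag consistent dimer on a closed oriented surface of any genus. Then
\[
\KS:SH^*(X)\longrightarrow HH^*_c(J,W)
\]
is an isomorphism of BV algebras.
\end{thm}

The statement about BV operators and brackets is new for the torus as well. The theorem also reaches new curves $X$. A consistent dimer on a torus always produces at least three punctures, whereas Example~\ref{ex:genus3} produces only one.

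\medskip
\noindent\textbf{The consistent case.}
Each vertex, arrow and face of $\Q$ spans a cyclic quiver, and the matrix factorizations of a cyclic quiver are easy to describe. We resolve the diagonal bimodule of $J$ by bimodules induced from these quivers. Exactness amounts to the acyclicity of certain regions in the universal cover of $\Sigma$, and this is where consistency enters. The resolution gives Theorem~\ref{thm:open}, and it allows us to identify $\KS$ with the closed-open map of $\cW$, to which Ganatra's theorems apply. To define $\KS$ without perfect matchings, we use perfect matchings on covers of $X$ (Lemma~\ref{lem:finite}).

\medskip
\noindent\textbf{The inconsistent case.}
The map $\KS$ is thereby defined for all dimers, so one can ask whether any hypothesis is needed. For an inconsistent dimer $W$ may be a zero divisor. Let $\bJ$ be the image of $J$ in $J[W^{-1}]$. It is the largest quotient of $J$ that is flat over $\C[W]$, and it equals $J$ when $\Q$ is consistent.

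\begin{thm}\label{thm:converse}
For an arbitrary dimer $\Q$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Q$ is zigzag consistent.
\item[(ii)] The Kodaira--Spencer map $SH^*(X)\to HF^*_{cyc}(\bJ)$ is an isomorphism.
\item[(iii)] The Kodaira--Spencer map $SH^*(X)\to HF^*_{cyc}(\bJ)$ is injective.
\end{enumerate}
\end{thm}

With coefficients in $J$ itself, injectivity already fails for an inconsistent dimer on the torus (Example~\ref{ex:fail}). We do not know whether bijectivity over $J$ fails for every inconsistent dimer. A statement without hypotheses is obtained by replacing $J$ with the completed extended Maurer--Cartan algebra, which has a variable for every generator of $CF^*(\lL,\lL)$ other than the units. The cyclic Floer complex then becomes the Hochschild complex of $CF^*(\lL,\lL)$.

\begin{thm}\label{thm:formal}
For an arbitrary dimer $\Q$, the closed-open map identifies the $\Z/2$-graded Hochschild cohomology of $CF^*(\lL,\lL)$ with $\varprojlim_n SH^*(X)/s^n$, where $s$ is the sum of the even primitive Reeb orbits.
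\end{thm}

For zigzag Lagrangians, this describes the part of symplectic cohomology that $\lL$ was expected to detect in \cite[\S1]{CHJL}.

\begin{remark}
Several ingredients have precedents. Ishii and Ueda \cite[\S8]{IU} describe $(J,W)$ as a colimit of curved cyclic quivers, and Dyckerhoff and Kapranov \cite{DK18} glue Fukaya categories from the corresponding matrix factorizations. Our use of a resolution of the diagonal follows \cite{Dyc11,PP12}. The wedges of Section~\ref{sec:dimer} are due to Muller and Speyer \cite{MS17}, and were related to projective modules for dimers on a disc in \cite{CKP}. Floer cohomology with coefficients is compared with Hochschild cohomology in a commutative setting in \cite{Smi}, and in the graded, uncurved, noncommutative setting in \cite{HLT}. The foundations of Floer theory are quoted, in the form stated in \S\ref{subsec:floer}.
\end{remark}

\begin{center}
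{\bf Notations}
\end{center}

\begin{itemize}
\item $t(e),h(e)$ : the tail and head of an arrow; paths are composed from right to left
\item $\pi_v$ : the trivial path at a vertex $v$
\item $x_e,\ y_e$ : the class in $J$ of an arrow $e$, and of the rest of either face containing $e$
\item $\tQ$ : the lift of $\Q$ to the universal cover of $\Sigma$
\item $G$ : the bipartite graph with a node for each face and an edge for each arrow
\item $R=\C[W]$; unadorned tensor products are over $\C$
\item Complexes are $\Z/2$-graded, and Koszul signs in $A_\infty$-formulas are suppressed
\end{itemize}

\section{Floer theory preliminaries: zigzag Lagrangians for an arbitrary dimer}

In this section we fix our conventions and list the known results that we use. We then show that the operations deformed by $b$ are finite sums for every dimer.

\subsection{Dimer models}
Throughout, $\Sigma$ is connected and the faces of $\Q$ are discs with at least three sides. Each arrow $e$ lies in one positive and one negative face, and we let $y_e^\pm$ be the paths completing $e$ to their boundaries. Then $J=\C\Q/(y_e^+-y_e^-)$, and $W$ is characterized by $x_ey_e=W\pi_{h(e)}$ and $y_ex_e=W\pi_{t(e)}$. A \emph{perfect matching} is a set $\cP$ of arrows containing exactly one arrow of each face. We identify it with its indicator function. It grades the Jacobi algebra with $\deg W=1$.

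A \emph{corner} $(e,f)$ is a face together with arrows $e,f$ such that $f$ follows $e$ in that face. A \emph{zigzag path} is a bi-infinite path whose consecutive arrows form corners of alternately positive and negative faces. Thus two \emph{forward rays} start with a given arrow, and two \emph{backward rays} end with it. Zigzag paths in $\Q$ are periodic, and their primitive periods are the \emph{zigzag cycles} $Z$. The complements of the positive (negative) corners of $Z$ in their faces concatenate to the \emph{anti-zigzag cycle} $\cO^+_Z$ (respectively $\cO^-_Z$).

The dimer is \emph{zigzag consistent} if, for each arrow of $\tQ$, the $i$-th arrow of one forward ray equals the $j$-th arrow of the other only when $i=j=0$.

\begin{thm}[\cite{Bock12,Dav11}]\label{thm:cy}
Let $\Q$ be zigzag consistent. Then $\Sigma$ is not a sphere, no zigzag path in $\tQ$ passes twice through an arrow, and $W$ is not a zero divisor in $J$. Moreover, $J$ is Calabi--Yau of dimension $3$, and Ginzburg's complex \cite{Gin06}
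\begin{equation}\label{eq:koszul}
0\to\bigoplus_v J\pi_v\otimes\pi_vJ\to\bigoplus_e J\pi_{t(e)}\otimes\pi_{h(e)}J\to\bigoplus_e J\pi_{h(e)}\otimes\pi_{t(e)}J\to\bigoplus_v J\pi_v\otimes\pi_vJ
\end{equation}
is a bimodule resolution of $J$.
\end{thm}

\subsection{Floer-theoretic input}\label{subsec:floer}
The surface $X$ is cut by arcs $\ell_e$, one for each arrow, into ideal polygons, one for each face. It retracts onto $G$, and its punctures correspond to the zigzag cycles $Z$. The component $L_v$ of $\lL=\bigoplus_vL_v$ cuts off the corners of these polygons that belong to the vertex $v$. Let $\cW$ be the wrapped Fukaya category on the arcs. The following facts hold for every dimer.

\smallskip
\noindent\textbf{(F1)} The arcs generate the wrapped Fukaya category. Each corner $(e,f)$ gives an odd Reeb chord $\alpha_{ef}:\ell_e\to\ell_f$. The identities and the products of these chords along segments of zigzag paths form a basis of $H^*\cW$, and chords at consecutive corners of one face have product zero \cite{Bock16,HKK17}. The object $L_v$ is the cone of a map $\bigoplus_{h(e)=v}\ell_e\to\bigoplus_{t(f)=v}\ell_f$ given by the chords at $v$, each with a nonzero coefficient (\cite[\S4]{HKK17}, \cite[\S6.1]{vdK}).

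\smallskip
\noindent\textbf{(F2)} We have $SH^*(X)=H^*(X)\oplus\bigoplus_Z t_ZH^*(S^1)[t_Z]$, where $t_Z$ is the even primitive orbit around $Z$. It acts in the evident way on its own summand, maps $H^*(X)$ into that summand, and kills the others (\cite{GP20}, \cite[\S6.1]{CHJL}). In particular, the units of $SH^{\mathrm{even}}(X)$ are the nonzero scalars. The length zero part of $\CO(t_Z)$ at $\ell_e$ is the signed sum of the chords making one full turn at an end of $\ell_e$ lying at $Z$.

\smallskip
\noindent\textbf{(F3)} Since $X$ is Weinstein, $\cW$ is homologically smooth, $\CO:SH^*(X)\to HH^*(\cW)$ is a ring isomorphism, and $\OC:HH_*(\cW)\to SH^*(X)$ is an odd isomorphism of $SH^*(X)$-modules \cite{Gan13,CDGG}. The latter takes the Connes operator to the BV operator \cite{Gan19}. (One applies these results to a framing of $X$. By smoothness, reducing the grading modulo $2$ commutes with $HH^*$.)

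\smallskip
\noindent\textbf{(F4)} The complex $CF^*(\lL,\lL)$ has generators $\one_v$, $X_e$, $\bar X_e$, $\pt_v$, of \emph{exterior degrees} $0,1,2,3$. Put $\one=\sum\one_v$ and $b=\sum x_eX_e$. Coefficients are pulled out of the operations in reverse order, and $e^b$ stands for any number of inputs $b$. Over $\C\Q$,
\begin{equation}\label{eq:mc}
m(e^b)=\sum_vW_v\one_v+\sum_e(y_e^+-y_e^-)\bar X_e,
\end{equation}
where $W_v$ is the boundary of a positive face based at $v$. Thus $m(e^b)=W\one$ over $J$. The arc $\ell_e$ meets $\lL$ in a \emph{tail point} on $L_{t(e)}$ and a \emph{head point} on $L_{h(e)}$. The map $m_2(-,\alpha_{ef})$ takes the head point of $\ell_e$ to the tail point of $\ell_f$, up to sign \cite[\S10]{CHL21}.

\smallskip
\noindent\textbf{(F5)} For a $J$-bimodule $N$, set
\[
CF_{cyc}(N)=\bigoplus_{u,v}\pi_vN\pi_u\otimes CF^*(L_u,L_v),\qquad \delta\phi=m(e^b,\phi,e^b).
\]
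Then $\delta$ is the differential obtained by applying $\Hom_{J^e}(-,N)$ to \eqref{eq:koszul}, plus terms that lower the exterior degree. For $N=J$ one has $\delta(\pt_v)=\pm\sum_{e\in F}y_e\bar X_e$ for a negative face $F$ at $v$. These are the polygon counts in \cite[\S5.1, Lemma 5.2, Remark 5.3 and the proof of Lemma 5.7]{CHJL}. Each takes place within a single face, and so does not depend on $\Sigma$ or on consistency.

\smallskip
We work in the chain model of \cite[\S\S2, 6.2]{CHJL}, with complexes involving $\lL$ identified with their slope zero parts. As in that framework, $\one$ is a strict unit and the cochains $\CO(\gamma)$ vanish when an input is $\one$. Every nonzero structure constant is represented by a map from a disc (punctured, in the case of $\CO$) with the given boundary conditions and the expected index. The mirror functor and the Kodaira--Spencer map are
\begin{gather*}
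\cF(\ell)=\bigoplus_vJ\pi_v\otimes CF^*(L_v,\ell),\qquad \cF(a_1,\dots,a_k)(\xi)=m(e^b,\xi,a_1,\dots,a_k),\\
\ks:SC^*(X)\to CF_{cyc}(J),\qquad \ks(\gamma)=\CO(\gamma)(e^b).
\end{gather*}
Here $k=0$ gives the differential of $\cF(\ell)$. The map induced by $\ks$ on cohomology is $\KS$, and the product on $HF^*_{cyc}(J)$ is induced by $m(e^b,-,e^b,-,e^b)$.

\subsection{Gradings on covers and finiteness}\label{subsec:finite}
Let $X'\to X$ be a cover, with graph $G'$, and let $\cP$ be a perfect matching of $G'$. The construction of \cite[\S10.5]{CHL21} is made polygon by polygon, and it gives a line field on $X'$ and $\Z$-gradings of the lifted Lagrangians with
\begin{equation}\label{eq:degrees}
\deg X_e=\deg\alpha_{ef}=1-2\cP(e),\qquad \deg\bar X_e=2\cP(e),\qquad \deg\one_v=0,\qquad\deg\pt_v=1.
\end{equation}
The tail and head points of $\ell_e$ have degrees $0$ and $2\cP(e)-1$. The degree of a longer chord, or of a closed lift of $t_Z^n$, is the sum of the degrees of the corners it passes. Hence the degrees of the lifts of a fixed generator are bounded, uniformly in $X'$ and $\cP$.

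The next lemma extends \cite[Lemma 3.15]{CHJL}, whose proof uses perfect matchings of $\Q$ itself.

\begin{lemma}\label{lem:finite}
Let $\Q$ be any dimer. Fix a finite list of Floer generators and a generator $\gamma$ of $SC^*(X)$. Then $m$ and $\CO(\gamma)$ vanish on every sequence consisting of this list and sufficiently many further inputs $X_e$.
\end{lemma}

\begin{proof}
Only finitely many outputs are possible. A contributing disc lifts to the universal cover of $X$, and a contributing punctured disc lifts to the cover defined by the cyclic subgroup generated by $\gamma$. In both cases $G'$ has at most one cycle. For a perfect matching $\cP$ of $G'$, an input $X_e$ changes the degree of the output by $-2\cP(e)$. So the number of further inputs whose lifts lie in $\cP$ is at most a constant $C$, independent of the disc and of $\cP$. Let $D$ be the largest length of a face. We show that $4D$ perfect matchings cover the edges of $G'$, which bounds the number of further inputs by $4DC$.

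It suffices to label the edges by nonempty subsets of $\{1,\dots,4D\}$ so that the labels at each node form a partition. We use labels of size at most $2D$. On the cycle, which has even length, alternate two disjoint labels of size $D$. If there is no cycle, begin with one edge and any label of size $D$. Now move outwards. At a node of the cycle, $2D$ elements remain for between $1$ and $D$ edges. At any other node, between $2D$ and $4D-1$ elements remain for between $2$ and $D$ edges. In both cases, divide them as evenly as possible.
\end{proof}

Therefore all expressions involving $e^b$ in this paper are finite sums.

\section{Dimer models and minimal paths}\label{sec:dimer}

The goal of this section is the cellular resolution in Proposition~\ref{prop:cell}. We work in $\tQ$, and we write $\tJ$ for its Jacobi algebra modulo $W$-torsion. Consistency is not assumed in \S\ref{subsec:minimal}, which will be used again in Section~\ref{sec:inconsistent}.

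\subsection{Minimal paths and perfect matchings}\label{subsec:minimal}
Inverting $W$ inverts all arrows. Since every face cycle equals $W$ and the cover is simply connected, two paths with the same endpoints differ in $\tJ$ by a power of $W$. Assume that
\begin{equation}\label{eq:star}
\text{no trivial path is divisible by $W$ in $\tJ$.}
\end{equation}
This holds for consistent dimers, because there is no torsion and no relation applies to a trivial path. If $p$ is a path from $u$ to $v$ and $q$ is a path back, then $qp=W^m\pi_u$ with $m\ge0$, and $p$ is not divisible by $W^{m+1}$. Hence
\[
\pi_v\tJ\pi_u=R\cdot p_{v,u}
\]
is free of rank one over $R$. A path representing the generator $p_{v,u}$ is called \emph{minimal}. A path that avoids some perfect matching has degree zero for it, and is therefore minimal.

Define nonnegative integers $\mu_u(e)$ and $\nu_f(w)$ by
\[
x_e\,p_{t(e),u}=W^{\mu_u(e)}p_{h(e),u},\qquad p_{w,h(f)}\,x_f=W^{\nu_f(w)}p_{w,t(f)}.
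\]
Multiplying around a face shows that both take values in $\{0,1\}$, and that $\mu_u$ is a perfect matching. A path from $u$ is minimal exactly when it avoids $\mu_u$. Computing $x_e\,p_{t(e),h(f)}\,x_f$ in two ways gives
\begin{equation}\label{eq:square}
\mu_{h(f)}(e)-\mu_{t(f)}(e)=\nu_f(t(e))-\nu_f(h(e)).
\end{equation}
Let $C_f$ be the set of arrows $e$ for which \eqref{eq:square} is nonzero. Each face contains either none or two of them, so their dual edges form a disjoint union of lines and circles.

For a backward ray $f=a_0,a_1,a_2,\dots$, put $v_i=h(a_i)$, so that $t(a_i)=v_{i+1}$. Let $q_i$ be the path from $v_i$ to $v_{i+2}$ complementary to the corner $(a_{i+1},a_i)$. The paths $q_{2k}\cdots q_2q_0$ and $q_{2k+1}\cdots q_3q_1$ run along the two anti-zigzags.

\begin{lemma}\label{lem:rays}
Assume \eqref{eq:star}. Suppose that for each of the two backward rays from $f$ there are perfect matchings $\cP_0\supset\{a_0,a_2,\dots\}$ and $\cP_1\supset\{a_1,a_3,\dots\}$. Then:
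\begin{enumerate}
\item[(i)] the paths $q_{2k}\cdots q_0$ and $q_{2k+1}\cdots q_1$ are minimal;
\item[(ii)] $\mu_{h(f)}(a_i)-\mu_{t(f)}(a_i)=(-1)^i$;
\item[(iii)] the two rays, joined at $f$, repeat no arrow and form a component of $C_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both matchings contain one of $a_i,a_{i+1}$, so both avoid $q_i$. This gives (i). Starting from $v_0$, we reach $v_{2k}$ along the $q$'s, and then $v_{2k-1}$ along $a_{2k-1}$, without meeting $\cP_0$. So every $p_{v_i,v_0}$ has $\cP_0$-degree zero, and $\mu_{v_0}(a_i)=\cP_0(a_i)$. Likewise $\mu_{v_1}(a_i)=\cP_1(a_i)$, which gives (ii).

By (ii), the two rays form a bi-infinite walk without backtracking in $C_f$. It traverses a whole component, and it is periodic if it repeats an arrow. At the central position both neighbors precede $f$ in their faces. At every other position one neighbor follows the arrow. Since faces have at least three sides, the walk cannot be periodic.
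\end{proof}

\subsection{Consistent dimers}
From now until the end of Section~\ref{sec:iso}, $\Q$ is zigzag consistent. Thus $\tQ$ lies in a plane.

\begin{lemma}\label{lem:wedge}
The hypothesis of Lemma~\ref{lem:rays} holds for every arrow $f$, and $C_f$ is exactly the union of the two backward rays from $f$.
\end{lemma}

\begin{proof}
Draw each zigzag path as a curve through the midpoints of its arrows, cutting off its corners. By consistency and Theorem~\ref{thm:cy}, the two forward rays from the midpoint of $e$ form a properly embedded line. Let $U_e$ be the side of this line containing $h(e)$. This is the downstream wedge of \cite{MS17}.

Let $e_1,\dots,e_n$ be the arrows of a face. Let $\rho_i$ be the ray leaving the face at $e_i$, and let $\tau_i$ be the segment from $e_i$ to $e_{i+1}$. The $\tau_i$ bound a polygon $\Pi$ that no curve enters. The wedge $U_{e_i}$ is bounded by $-\rho_i+\tau_i+\rho_{i+1}$, and lies across $\tau_i$ from $\Pi$. Hence the locally finite chain $\Pi+\sum_iU_{e_i}$ has no boundary and has multiplicity one on $\Pi$. It therefore has multiplicity one everywhere. So $\{e: u\in U_e\}$ is a perfect matching for each vertex $u$.

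Along a backward ray, each of $a_i,\dots,a_0$ crosses $\partial U_{a_i}$ once. The vertices $v_i,v_{i-1},\dots,v_0$ thus lie alternately inside and outside $U_{a_i}$. The matchings attached to $u=v_0$ and $u=v_1$ can be taken as $\cP_0$ and $\cP_1$.

It remains to show that $C_f$ is connected. By \eqref{eq:square}, it consists of the arrows joining $\nu_f^{-1}(0)$ to $\nu_f^{-1}(1)$. The same formula shows that $\nu_f$ is nondecreasing along minimal paths from $h(f)$, and nonincreasing along minimal paths from $t(f)$. Every vertex of $\nu_f^{-1}(0)$ is therefore joined to $h(f)$ within that set, and every vertex of $\nu_f^{-1}(1)$ is joined to $t(f)$ within that set. The curves dual to $C_f$ thus leave at most two regions in the plane, so there is only one curve.
\end{proof}

The following property was assumed in \cite{MR10} and deduced from cancellation in \cite{Dav11}. It has a short proof here.

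\begin{lemma}\label{lem:extend}
Every minimal path extends by one arrow to a minimal path.
\end{lemma}

\begin{proof}
Fix a vertex $w$, with $d$ incoming and $d$ outgoing arrows, and let $N(u)$ be the number of these arrows that lie in $\mu_u$. Write $[v]$ for $1$ if $v=w$ and for $0$ otherwise. Along a backward ray from $f$, the finite sum $\sum_{i\ge0}(-1)^i([v_i]+[v_{i+1}])$ telescopes to $[h(f)]$. Adding the two rays and counting $f$ only once, Lemmas~\ref{lem:rays} and~\ref{lem:wedge} give
\[
N(h(f))-N(t(f))=[h(f)]-[t(f)].
\]
So $N(u)-[u]$ does not depend on $u$. The paths $x_e$ and $y_e$ are minimal, since their product is $W$ and no relation applies to a trivial path. Hence $\mu_w$ contains all incoming and no outgoing arrows at $w$. This settles the case $u=w$, and shows that $N(u)=d-1$ for $u\ne w$. In all cases some outgoing arrow at $w$ is not in $\mu_u$.
\end{proof}

\subsection{A cellular resolution of $J$}\label{subsec:cell}
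Let $\sigma$ be a vertex, arrow or face of $\tQ$, and let $\pi_\sigma$ be the sum of the idempotents at its vertices. A nontrivial loop is divisible by $W$, so these vertices are distinct. The algebra $J_\sigma=\pi_\sigma\tJ\pi_\sigma$ is the path algebra of an oriented cycle. Its arrows are $W\pi_v$ for a vertex, $x_e$ and $y_e$ for an arrow, and the boundary arrows for a face. In each case $W$ acts as one full turn.

For a vertex $u$, the $J_\sigma$-module $\pi_\sigma\tJ\pi_u$ has rank one over $R$ at each vertex. Exactly one arrow of the cycle acts as $W$, and the others act as $1$. If $w$ is the head of that arrow, the module is the projective $J_\sigma\pi_w$, generated by $p_{w,u}$. Thus $\pi_\sigma\tJ$ is projective over $J_\sigma$, and by symmetry so is $\tJ\pi_\sigma$. Right multiplication by $p_{w,u}$ is injective, so
\begin{equation}\label{eq:ideal}
I_\sigma:=\tJ\pi_\sigma\otimes_{J_\sigma}\pi_\sigma\tJ\;\cong\;\tJ\pi_\sigma\tJ .
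\end{equation}
Lifting paths makes $I_\sigma$ a $J$-bimodule, which depends only on the image of $\sigma$ in $\Q$.

\begin{prop}\label{prop:cell}
The inclusions of the ideals \eqref{eq:ideal}, with the incidence signs of the dual cell decomposition, give an exact sequence of $J$-bimodules
\[
0\longrightarrow\bigoplus_{v\in\Q_0}I_v\longrightarrow\bigoplus_{e\in\Q_1}I_e\longrightarrow\bigoplus_{F\in\Q_2}I_F\longrightarrow J\longrightarrow0 .
\]
\end{prop}

\begin{proof}
The sequence splits according to the basis of $J$ by classes of paths. Lift such a class to $p\in\tJ$, starting at $u$. Let $S$ be the set of vertices through which $p$ factors, and let $D$ be the union of the closed $2$-cells dual to $S$. The cell dual to $\sigma$ lies in $D$ exactly when $p\in\tJ\pi_\sigma\tJ$. The summand of $p$ is therefore the augmented cellular chain complex of $D$.

The space $D$ is nonempty and connected, because each vertex of $S$ lies on a path representing $p$. Also $H_2(D)=0$, because $D$ lies in a plane. A $1$-cycle in $D$ bounds a finite $2$-chain in the plane, with coefficient $c_w$ on the cell dual to $w$. Let $w\notin S$. By Lemma~\ref{lem:extend}, a minimal path from $u$ to $w$ extends to an infinite minimal path, which repeats no vertex. No later vertex of this path lies in $S$, since otherwise $p$ would factor through $w$. The edges dual to the later arrows are thus outside $D$, and $c$ is constant along the path from $w$ onwards. Since $c$ has finite support, $c_w=0$. Hence $H_1(D)=0$.
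\end{proof}

\section{Closed-string B-model invariants and the diagonal of $(J,W)$}

We now show that the factorizations attached to the arrows generate the diagonal. This compares $(J,W)$ with $\mf$, and $\mf$ with $\cW$.

\subsection{The BV structure on $HH^*_c(J,W)$}\label{subsec:bv}
The Hochschild differentials of the curved algebra $(J,W)$ are those of $J$ plus a term inserting $W$. Taking the direct sum over the lengths of cochains gives $HH^*_c(J,W)$. Taking the product over the lengths of chains gives $HH^{BM}_*(J,W)$. These are the Hochschild cohomology and homology of the second kind \cite{PP12}.

Let $\omega_3$ be a Hochschild $3$-cycle representing the Calabi--Yau volume of $J$, so that $\cap\,\omega_3:HH^i(J)\to HH_{3-i}(J)$ is bijective. Since $HH_i(J)=0$ for $i>3$, it extends to a cycle $\omega=\omega_3+\omega_5+\cdots$ of the curved complex. Filter the two periodic double complexes so that the differentials of $J$ come first. Both filtrations are exhaustive and complete, and $\cap\,\omega$ is bijective on the first pages. Hence
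\[
\cap\,\omega:HH^*_c(J,W)\longrightarrow HH^{BM}_*(J,W)
\]
is an odd isomorphism. The BV operator on $HH_c^*(J,W)$ is the pullback of the Connes operator, with the sign convention used in (F3).

\subsection{Generation of the diagonal}
A \emph{factorization} is a $\Z/2$-graded left $J$-module with an odd endomorphism $d$ such that $d^2=W$. The finitely generated projective ones form the dg category $\mf$. Each arrow gives
\[
M_e=\Big(J\pi_{h(e)}\xrightarrow{\ \cdot x_e\ }J\pi_{t(e)}\xrightarrow{\ \cdot y_e\ }J\pi_{h(e)}\Big),\qquad J\pi_{t(e)}\text{ even}.
\]
A \emph{bifactorization} is a graded bimodule with an odd endomorphism such that $d^2n=Wn-nW$. Examples are $J$ and $I_\sigma$ with $d=0$, and $M\otimes N^\vee$ for $M,N\in\mf$, where $N^\vee=\Hom_J(N,J)$.

Let $\sD$ be the absolute derived category of bifactorizations. It is the quotient of their homotopy category by the thick subcategory generated by totalizations of short exact sequences. If $P$ is projective as a bimodule, then $\Hom(P,-)$ takes these totalizations to acyclic complexes. Morphisms out of $P$ are therefore the same in $\sD$ and in the homotopy category. The same remarks apply to factorizations. Let $\cT\subset\sD$ be the thick subcategory generated by the objects $M_e\otimes M_f^\vee$.

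\begin{prop}\label{prop:diagonal}
The diagonal $J$ belongs to $\cT$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cell}, it suffices to show that $I_\sigma\in\cT$. Put $\Lambda=J_\sigma$, and for an arrow $a$ of $\Lambda$ let $N_a$ be the factorization over $\Lambda$ defined in the same way as $M_e$. By \S\ref{subsec:cell}, the functor $\tJ\pi_\sigma\otimes_\Lambda-\otimes_\Lambda\pi_\sigma\tJ$ is exact and takes $\Lambda$ to $I_\sigma$. Moreover, $\tJ\pi_\sigma\otimes_\Lambda N_a$ is some $M_e$, some $M_e[1]$, or contractible. It is thus enough to show that the objects $N_a\otimes N_{a'}^\vee$ split-generate $\Lambda$ in the absolute derived category of bifactorizations over $\Lambda$.

We first show that $W:\Lambda\to\Lambda$ vanishes in this category. Let $P_0=\bigoplus_v\Lambda\pi_v\otimes\pi_v\Lambda$, and let $P_1$ be the kernel of the multiplication map $P_0\to\Lambda$. The inclusion $P_1\to P_0$ and the map $P_0\to P_1$, $z\mapsto Wz-zW$, define a bifactorization $P$. Multiplication $P\to\Lambda$ is surjective with contractible kernel, so it is an isomorphism in the derived category. If $\Lambda$ has $n$ vertices, let $\theta$ be the derivation multiplying a path of length $k$ by $k/n$. Then $\theta(W)=W$. The formula $\sum r\otimes r'\mapsto\sum\theta(r)r'$ defines a bimodule map $P_1\to\Lambda$, which sends $Wr\otimes r'-r\otimes r'W$ to $Wrr'$. This is a null-homotopy of $W$ times $P\to\Lambda$.

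It follows that $\Lambda$ is a direct summand of the cone of $W$, which is $\Lambda/W$. This bimodule is finite dimensional, and it is filtered by tensor products of the simple left and right modules at the vertices. The factorization $N_a$ maps onto the simple left module at $t(a)$ with contractible kernel. Similarly, $N_a^\vee[1]$ maps onto the simple right module at $h(a)$ with contractible kernel. Hence $\Lambda/W$ is an iterated extension of shifts of the $N_a\otimes N_{a'}^\vee$.
\end{proof}

\begin{prop}\label{prop:twokinds}
There are canonical isomorphisms
\[
HH^*_c(J,W)\cong HH^*(\mf),\qquad HH^{BM}_*(J,W)\cong HH_*(\mf),
\]
compatible with cup products, brackets, cap products and Connes operators.
\end{prop}

\begin{proof}
We follow the criterion of \cite{PP12}. The curved algebra (in our conventions, its opposite, which has the same Hochschild invariants) and $\mf$ are full subcategories of one curved category. Both inclusions induce isomorphisms on Hochschild cohomology and homology of the second kind \cite[\S2.6]{PP12}. For $\mf$, the inclusions of direct sums into products give comparison maps between the two kinds. All of these maps respect the listed operations at the chain level.

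The comparison maps are the case $N=\mf$ of the natural maps
\[
\Ext^{II}(N,\mf)\to\Ext(N,\mf),\qquad\Tor(N,\mf)\to\Tor^{II}(N,\mf)
\]
for dg bimodules $N$ over $\mf$. All four functors descend to the absolute derived category, and the maps are isomorphisms when $N$ is representable. The exact functor $P\mapsto\Hom_J(-,P\otimes_J-)$ takes $J$ to the diagonal bimodule of $\mf$, and $M_e\otimes M_f^\vee$ to a representable bimodule. Proposition~\ref{prop:diagonal} now applies.
\end{proof}

\subsection{The mirror functor}

\begin{prop}\label{prop:morita}
We have $\cF(\ell_e)\cong M_e$, and $\cF:\cW\to\mf$ is a Morita equivalence.
\end{prop}

\begin{proof}
The embedding is due to \cite{Bock16} and \cite[Corollary 10.34]{CHL21}. We rederive it from Section~\ref{sec:dimer}, to make plain that no perfect matching of $\Q$ is involved. All discs lift to the cover of $X$ that is mirror to $\tQ$, so we may compute in $\tQ$. The two entries of the differential of $\cF(\ell_e)$ lie in $Rx_e$ and $Ry_e$, and their product is $W$. Hence $\cF(\ell_e)\cong M_e$.

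For arrows $e,f$ of $\tQ$, the complex $\Hom(M_e,M_f)$ is free over $R$. It has the even basis $p_{t(e),t(f)},\,p_{h(e),h(f)}$ and the odd basis $p_{h(e),t(f)},\,p_{t(e),h(f)}$. If $e\notin C_f$, left multiplication by one of $x_e,y_e$ matches two basis elements with the other two, and the complex is acyclic. Otherwise $e=a_i$ on a backward ray from $f$, in a unique way, by Lemmas~\ref{lem:rays} and~\ref{lem:wedge}. Suppose that $i$ is even. By \eqref{eq:square}, all entries of the differential from even to odd are $\pm1$, and all entries from odd to even are $\pm W$. Both matrices have rank one. The cohomology is thus one dimensional, spanned by any even cocycle not divisible by $W$. For odd $i$ the parities are exchanged.

For a corner $(e,f)$ with complementary path $q$, the generator is $\zeta_{ef}=(1,-q)$. The product of the $\zeta$'s from $a_i$ to $a_0$ has anti-zigzag paths as its entries. By Lemma~\ref{lem:rays}(i), it is the generator in that case. Modulo the arrow ideal, the differentials of the $M_e$ vanish, while $\cF(\alpha_{ef})$ does not, by (F4). So $\cF(\alpha_{ef})$ is cohomologous to a nonzero multiple of $\zeta_{ef}$. In the same way, $\cF$ takes each identity to a nonzero class. By (F1), $\cF$ is cohomologically fully faithful.

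For generation, let $M\in\mf$. By Proposition~\ref{prop:diagonal}, $J$ is a retract in $\sD$ of an iterated cone $P$ of shifts of the $M_e\otimes M_f^\vee$. Then $M$ is a retract of $P\otimes_JM$, and this holds in the homotopy category because both are projective. The factorization $P\otimes_JM$ is an iterated cone of shifts of the $M_e\otimes\Hom(M_f,M)$. Each of these is homotopy equivalent to a direct sum of shifts of $M_e$. Thus $M$ lies in the localizing subcategory generated by the $M_e$. Since $M$ and the $M_e$ are compact, $M$ lies in the thick subcategory that the $M_e$ generate \cite[Lemma 2.2]{Nee92}.
\end{proof}

\section{Hochschild invariants of $(J,W)$ from the cyclic Floer complex}

In this section we complete the proof of Theorem~\ref{thm:open}. The cyclic Floer complex acts on the mirror functor, and we show that this action accounts for all of its natural endomorphisms.

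\subsection{The bifactorization $K$}
The $A_\infty$-relations and $m(e^b)=W\one$ show that $\delta^2$ on $CF_{cyc}(N)$ is given by the commutator with $W$. The functor $N\mapsto CF_{cyc}(N)$ is therefore represented by a bifactorization $K$:
\[
CF_{cyc}(N)=\Hom_{J^e}(K,N).
\]
Its underlying bimodule is the sum $K_0\oplus\cdots\oplus K_3$ of the terms of \eqref{eq:koszul}. The cocycle $\one$ corresponds to the multiplication map $\epsilon:K\to J$.

\begin{lemma}\label{lem:K}
The map $\epsilon$ is an isomorphism in $\sD$.
\end{lemma}

\begin{proof}
By (F5), the differential of $K$ is that of \eqref{eq:koszul} plus terms raising the index. On $K'=\ker\epsilon$, the part lowering the index is exact, by Theorem~\ref{thm:cy}. If $K'_n$ is the top nonzero term, then $d$ maps it injectively into $K'_{n-1}$, and $K'_n\oplus dK'_n$ is a contractible subobject. The quotient has the same form and fewer terms. By induction, $K'$ vanishes in $\sD$.
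\end{proof}

Since $K$ is projective, we obtain the canonical identification
\begin{equation}\label{eq:ident}
HH^*_c(J,W)=\Ext^{II}(J,J)\cong H^*\Hom_{J^e}(K,J)=HF^*_{cyc}(J),
\end{equation}
under which a cocycle $\phi:K\to J$ corresponds to $\phi\,\epsilon^{-1}$. It is the comparison of the bar resolution with \eqref{eq:koszul}, as used on the first page of the spectral sequence in \cite[\S5]{CHJL}.

\subsection{Natural transformations of $\cF$}
Write $\Nat$ for the complex of pre-natural transformations between $A_\infty$-functors from $\cW$ to the dg category of all factorizations.

\begin{lemma}\label{lem:rho}
If $P\in\cT$ is projective as a bimodule, then the map
\[
\Hom_{J^e}(P,J)\longrightarrow\Nat(P\otimes_J\cF,\cF),\qquad\phi\mapsto\phi\otimes1,
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The assertion is stable under shifts, cones and homotopy retracts, so we may take $P=M\otimes\cF(\ell)^\vee$ for an arc $\ell$. The left side is then $\Hom(M,\cF(\ell))$. By full faithfulness,
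\[
P\otimes_J\cF=M\otimes\Hom(\cF(\ell),\cF(-))\simeq M\otimes\cW(\ell,-).
\]
By the Yoneda lemma, evaluation at the identity of $\ell$ is a quasi-isomorphism from the right side to $\Hom(M,\cF(\ell))$. On cohomology it is a left inverse of the given map.
\end{proof}

For a bifactorization $N$, define
\begin{gather*}
Y_N:CF_{cyc}(N)\longrightarrow\Nat(\cF,N\otimes_J\cF),\\
Y_N(\phi)(a_1,\dots,a_k)(\xi)=m(e^b,\phi,e^b,\xi,a_1,\dots,a_k).
\end{gather*}
Consider the $A_\infty$-relation for the inputs on the right. The terms containing $m(e^b)=W\one$ vanish by strict unitality. The remaining terms, together with naturality in $N$, say that $Y_N$ is a chain map. Put $Y=Y_J$. Strict unitality gives $Y(\one)=\mathrm{id}_\cF$, and the relation with two inputs $\phi_1,\phi_2$ shows that $Y$ is multiplicative on cohomology.

\begin{prop}\label{prop:Y}
The map $Y$ is a quasi-isomorphism. On cohomology it is the composite
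\[
HF^*_{cyc}(J)\cong HH^*_c(J,W)\cong HH^*(\mf)\xrightarrow{\ \cF^*\ }H^*\Nat(\cF,\cF).
\]
\end{prop}

\begin{proof}
Let $\kappa=Y_K(\mathrm{id}_K)$, a natural transformation $\cF\to K\otimes_J\cF$. By naturality in the coefficients,
\[
Y(\phi)=(\phi\otimes1)\circ\kappa\qquad\text{for all }\phi\in\Hom_{J^e}(K,J).
\]
In particular $(\epsilon\otimes1)\circ\kappa=\mathrm{id}_\cF$. By Lemma~\ref{lem:K}, $\epsilon\otimes1$ is a homotopy equivalence on each object, because its source and target are projective. Hence so is $\kappa$, and composition with $\kappa$ is a quasi-isomorphism. We have $K\in\cT$ by Proposition~\ref{prop:diagonal}, so Lemma~\ref{lem:rho} gives the first assertion. The displayed composite sends $\phi$ to $(\phi\otimes1)(\epsilon\otimes1)^{-1}$, which is $Y(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
After Propositions~\ref{prop:twokinds} and~\ref{prop:morita}, it remains to show that \eqref{eq:ident} is multiplicative. This follows from Proposition~\ref{prop:Y}, since $Y$ and $\cF^*$ are ring isomorphisms on cohomology.
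\end{proof}

\section{$\KS$ is an isomorphism of BV algebras}\label{sec:iso}

We first compare $\KS$ with the closed-open map, and then compare the two volume forms. Let $\cF_*:HH^*(\cW)\to H^*\Nat(\cF,\cF)$ be the map induced by $\cF$.

\begin{lemma}\label{lem:square}
On cohomology, $Y\circ\KS=\cF_*\circ\CO$.
\end{lemma}

\begin{proof}
Let $c=\CO(\gamma)$ for a cocycle $\gamma$, and define $H\in\Nat(\cF,\cF)$ by
\[
H(a_1,\dots,a_k)(\xi)=c(e^b,\xi,a_1,\dots,a_k).
\]
This is a finite sum by Lemma~\ref{lem:finite}. Evaluate the cocycle equation $[m,c]=0$ on $(e^b,\xi,a_1,\dots,a_k)$. There are four kinds of terms.
\begin{itemize}
\item The terms $m(e^b,c(e^b),e^b,\xi,a_1,\dots,a_k)$ give $Y(\ks(\gamma))$.
\item The terms $m(e^b,\xi,a_1,\dots,c(\dots),\dots,a_k)$ give $\cF_*(c|_\cW)$.
\item The terms $c(e^b,m(e^b),e^b,\xi,a_1,\dots,a_k)$ vanish, since $m(e^b)=W\one$.
\item In the other terms, either the inner operation contains $\xi$, or it is an $m$ applied to some of the $a_i$. These give the differential of $H$.
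\end{itemize}
Thus $H$ is a homotopy between $Y(\ks(\gamma))$ and $\cF_*(c|_\cW)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:twokinds} and~\ref{prop:morita} identify the Hochschild cohomology and homology of $(J,W)$ with those of $\cW$. The identification respects cup products, brackets, cap products and Connes operators. By Proposition~\ref{prop:Y} and Lemma~\ref{lem:square}, it takes $\KS$ to $\CO$. Hence $\KS$ is a ring isomorphism by (F3).

By \S\ref{subsec:bv}, the class of $\omega$ is an odd generator of $HH_*(\cW)$ as a module over $HH^*(\cW)$. So $\OC(\omega)$ is an even generator of $SH^*(X)$ as a module over itself. It is thus a unit, and by (F2) it is a scalar $\lambda\neq0$. The module property gives
\[
\OC\big(\CO(\gamma)\cap\omega\big)=\lambda\gamma\qquad\text{for all }\gamma\in SH^*(X).
\]
Since $\OC$ takes the Connes operator to the BV operator, $\KS$ intertwines the two BV operators. It then preserves the brackets as well.
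\end{proof}

Together with (F2), the theorem computes $HH^*_c(J,W)$ and $HH^*(\mf)$ in every genus.

\begin{example}\label{ex:genus3}
Take one vertex and loops indexed by $\Z/8$. Let the positive face traverse $0,1,\dots,7$, and let the negative faces traverse $0,2,4,6$ and $1,3,5,7$. Then $\Sigma$ has genus $3$. There is no perfect matching, because the numbers of positive and negative faces differ.

To check consistency, tile $\Sigma$ by one square for each arrow, with corners at its two ends and at the centers of its two faces. All valences are at least $4$, so the universal cover is a CAT(0) square complex. The zigzag paths are its hyperplanes, which are embedded lines crossing each other at most once.

Since $i\mapsto i+3$ has a single orbit, there is one zigzag cycle, and $X$ is a surface of genus $3$ with one puncture. We obtain $HH_c^{\mathrm{even}}(J,W)\cong\C[t]$ and $HH_c^{\mathrm{odd}}(J,W)\cong\C^6\oplus t\,\C[t]$.
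\end{example}

\section{$\KS$ for inconsistent dimers}\label{sec:inconsistent}

In this section $\Q$ is an arbitrary dimer. We show that $\ks(t_Z^n)$ is built from anti-zigzags, and that some anti-zigzag of an inconsistent dimer is not minimal. We then prove the completed statement.

\subsection{The images of Reeb orbits}

\begin{lemma}\label{lem:orbit}
Each path occurring as a coefficient of $\ks(t_Z^n)$ is a cyclic rotation of a positive power of $(\cO_Z^+)^n$ or $(\cO_Z^-)^n$, with at most one arrow omitted at its end.
\end{lemma}

\begin{proof}
Lift a contributing punctured disc to the cover $X'$ defined by the orbit. The unique cycle of $G'$ runs along $Z^n$. Let $\Q'$ be the quiver obtained by gluing faces according to $G'$. Its vertices are the lifts of the $L_v$. These lifts are lines: a closed one would follow the cycle, but $L_v$ turns alternately left and right in $X$, while the cycle always turns the same way.

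The output is even, so it is some $\one_v$ or $\bar X_e$. The inputs, together with $e$ in the second case, form a closed path $p$ in $\Q'$. It is nonempty, because the boundary of the punctured disc is not contractible.

Let $\cP$ be a perfect matching of $G'$ containing every other edge of the cycle. By \eqref{eq:degrees}, the orbit has degree zero, each input in $\cP$ lowers the degree by $2$, and the output has degree $0$ or $2\cP(e)$. Therefore $p$ avoids $\cP$. Deleting the nodes of the cycle from $G'$ leaves trees in which all valences are at least $2$. In such a tree every edge lies in a perfect matching, which is built by moving outwards from that edge. Varying $\cP$, we see that $p$ uses neither the edges of the cycle nor the edges disjoint from it.

The faces on the cycle form an annulus in $\Q'$, and the remaining arrows are its two boundary circles. These are disjoint and map to $(\cO_Z^\pm)^n$. So $p$ is a positive power of one of them.
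\end{proof}

\begin{lemma}\label{lem:Wexact}
If $\phi$ is a cocycle in $CF_{cyc}(J)$ or $CF_{cyc}(\bJ)$, then $W\phi$ is exact.
\end{lemma}

\begin{proof}
As $W\phi$ is the product of $W\one$ and $\phi$, it suffices to show that $W\one$ is exact. Fix $v$, and let $F_0$ be the negative face appearing in $\delta(\pt_v)$ in (F5). Using a spanning tree of $G$ rooted at $F_0$, choose numbers $c_e$ such that $c(F):=\sum_{e\in F}c_e$ equals $1$ for every face $F\ne F_0$. Applying the derivation $x_e\mapsto c_ex_e$ of $\C\Q$ to \eqref{eq:mc} gives
\[
\delta\Big(\sum_ec_ex_eX_e\Big)=W\one+\big(1-c(F_0)\big)\sum_{e\in F_0}y_e\bar X_e .
\]
The last sum is $\pm\delta(\pt_v)$.
\end{proof}

\subsection{Consistency is necessary}

\begin{lemma}\label{lem:nonminimal}
If no power of any anti-zigzag cycle is divisible by $W$ in $\bJ$, then $\Q$ is zigzag consistent.
\end{lemma}

\begin{proof}
If one trivial path were divisible by $W$, it would be divisible by every power of $W$. The same would then hold at every other vertex, since a contractible loop through both vertices is a power of $W$. Every path would be divisible by $W$, contrary to the hypothesis. So \eqref{eq:star} holds.

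Let $(a_i)_{i\in\Z}$ be a zigzag path in $\tQ$, indexed backwards as in \S\ref{subsec:minimal}. By hypothesis the paths $q_{2k}\cdots q_0$ are minimal. Hence $\mu_{v_0}$ contains one of $a_{2k},a_{2k+1}$ for each $k\ge0$. It cannot contain both $a_{2k+1}$ and $a_{2k+2}$. So from some point on it contains every other arrow of the path. Translate $\mu_{v_0}$ by the powers of the deck transformation that shifts the path by a period, and pass to a convergent subsequence. The limit is a perfect matching containing every other arrow of the whole path. Exchanging these arrows for the remaining arrows of the path gives a second perfect matching.

Lemma~\ref{lem:rays}(iii) therefore applies to every arrow $f$. If $f$ violated consistency by lying on both forward rays from $e$, then $e$ would occur at two different positions on the joined backward rays from $f$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
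Theorems~\ref{thm:main} and~\ref{thm:cy} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that $\Q$ is not consistent. By Lemma~\ref{lem:nonminimal}, a power of an anti-zigzag, say $(\cO^+_Z)^m$, is divisible by $W$ in $\bJ$. The Jacobi relations along $Z$ read $x_{a_{i+1}}q_i=q_{i-1}x_{a_{i-1}}$. They give $x_a\cO_Z^+=\cO_Z^-x_a$ for an arrow $a$ of $Z$ and suitable base points. Hence
\[
W(\cO_Z^-)^{k}=x_a(\cO_Z^+)^{k}y_a ,
\]
and large powers of $\cO_Z^-$ are divisible by $W$ too. By Lemma~\ref{lem:orbit}, $\ks(t_Z^n)=W\phi$ in $CF_{cyc}(\bJ)$ for large $n$. Since $W$ is not a zero divisor in $\bJ$, the cochain $\phi$ is closed. By Lemma~\ref{lem:Wexact}, the nonzero class $t_Z^n$ maps to zero.
\end{proof}

\begin{example}\label{ex:fail}
Subdivide one arrow of the dimer for $\C^3$. The result is a dimer on the torus with loops $x,y$ at $v$ and arrows $e:v\to w$ and $f:w\to v$. Its faces traverse $e,f,x,y$ and $e,f,y,x$. In $J$, the loop $z=fe$ commutes with $x$ and $y$, and $z(xy-yx)=0$. A path using $e$ at least twice contains $z$. It is therefore determined in $J$ by its endpoints and its degrees in $x,y,e$, and $W=xyz$ acts injectively on the span of such paths.

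Both anti-zigzags of the zigzag cycle $Z=(y,e,f,x,e,f)$ have degrees $(2,2,1)$. By Lemma~\ref{lem:orbit}, for large $n$ we have $\ks(t_Z^n)=W\phi$, where the coefficients of $\phi$ lie in that span. Then $\delta\phi=0$, and Lemma~\ref{lem:Wexact} gives $\KS(t_Z^n)=0$ in $HF^*_{cyc}(J)$.
\end{example}

\subsection{The completed statement}
The argument below is an instance of the correspondence between torsion and complete modules \cite{DG02}.

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $E=\bigoplus_e\ell_e$. By (F1), $\lL$ is the cone of an odd endomorphism $T$ of $E$, which is a combination of all the $\alpha_{ef}$ with nonzero coefficients. Through $\CO$, the class $s=\sum_Zt_Z$ acts on the diagonal bimodule of $\cW$. Let $s_E$ be the central element of $H^*\cW(E,E)$ that it induces.

Multiplying a nonempty zigzag product of chords by $T$, on either side, extends it by one corner. Multiplying it by $s_E$ extends it by one full turn. Both statements hold up to nonzero scalars, by (F1) and (F2). A full turn passes at least two corners. It follows that $s_E$ is both a left and a right multiple of $T$, and that a large power of $T$ is a multiple of $s_E$. Hence a $\cW$-module is right orthogonal to $\lL$ exactly when $s$ acts invertibly on it.

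Let $\Gamma$ be the homotopy colimit of the fibers of the bimodule maps $s^n:\cW\to\cW$. It fits into a triangle $\Gamma\to\cW\to\cW[s^{-1}]$. By the previous paragraph, tensoring with $\Gamma$ is the projection onto the localizing subcategory generated by $\lL$. That subcategory is the derived category of $A=CF^*(\lL,\lL)$. If $i$ is its inclusion and $i^R$ is the right adjoint, then $\Gamma$ represents $i\,i^R$. By adjunction,
\[
HH^*(A)=\Ext(i,i)=\Ext(\Gamma,\cW)=H^*\Big(\operatorname*{holim}_n\ \mathrm{Cone}\big(s^n:CC^*(\cW)\to CC^*(\cW)\big)\Big),
\]
and the restriction $HH^*(\cW)\to HH^*(A)$ is induced by $\Gamma\to\cW$.

By (F3), the cohomology of the $n$-th cone is an extension of a shift of $\ker s^n\subset SH^*(X)$ by $SH^*(X)/s^n$. The transition maps on the kernels are multiplication by $s$. They vanish, because $\ker s^n=\ker s$ by (F2). The transition maps on the quotients are surjective. The Milnor sequence now gives $HH^*(A)\cong\varprojlim_nSH^*(X)/s^n$.
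\end{proof}

\end{document}
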